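\documentclass[11pt]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[a4paper,margin=25mm]{geometry}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}[theorem]
\newcommand{\poly}{\mathbf{poly}}
\newcommand{\cl}{\mathsf{cl}}
\newcommand{\Oh}{\mathbf{O}}

\title{Paths and Linkages of Large Rank:\\ Derandomisation by Rerouting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
The \textsc{Maximum Coloured Path} problem asks whether two given vertices of a vertex-coloured graph are joined by a path that sees at least $k$ colours. Fomin, Golovach, Korhonen, Simonov, and Stamoulis found a randomised fixed-parameter algorithm for it. Whether a deterministic one exists on general graphs has been an open problem.

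We show that it does, even when colours are replaced by a linear matroid and the path by a linkage. The input is a graph whose vertices carry weights and vectors over a finite field or the rationals, together with vertex sets $S$ and $T$. In deterministic time $2^{\poly(k+p)}\cdot n^{\Oh(1)}$ we find $p$ disjoint $S$-$T$-paths and $k$ linearly independent vertices on them of maximum total weight. Over the rationals, no fixed-parameter algorithm was known for general graphs, even with randomisation.

The proof builds on the rerouting idea in the work of Thilikos and Wiederrecht on spanning linkages: if the order in which annotated vertices are visited is immaterial, then a mesh can reconnect the segments that carry them. We use this to exchange segments of a solution for others, and so to discard annotation until only $2^{\poly(k+p)}$ annotated elements remain.
\end{abstract}

\section{Introduction}

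Routing problems in undirected graphs have two main sources of fixed-parameter algorithms. The first is structural. It goes back to the algorithm of Robertson and Seymour for \textsc{Disjoint Paths} \cite{RS95}, which simplifies a graph of large treewidth until dynamic programming applies. The second is algebraic. It encodes walks in a polynomial in which unwanted walks cancel, and evaluates that polynomial at a random point.

Finding a cycle through $k$ prescribed vertices can be done in either way \cite{Kaw08,BHT12}. The algebraic method, however, has since reached problems in which the vertices to be visited are not prescribed and must be \emph{chosen} from an arbitrarily large supply. This raises the following question.
\begin{equation}\label{question}
\textsl{Is randomness needed when a path has to choose the vertices it visits?}
\end{equation}

The basic problem of this kind is \textsc{Maximum Coloured Path}. Given a vertex-coloured graph, vertices $s$ and $t$, and an integer $k$, it asks for an $s$-$t$-path containing at least $k$ different colours. Every such path may be much longer than $k$, so colour coding alone does not find one. Fomin, Golovach, Korhonen, Simonov, and Stamoulis \cite{FGKSS23} solved the problem in randomised time $2^k\cdot n^{\Oh(1)}$, leaving derandomisation open. Fomin, Golovach, Korhonen, and Stamoulis \cite{FGKS23} gave a deterministic fixed-parameter algorithm for planar graphs and stated the general case as an open problem. We resolve it.

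\begin{theorem}\label{thm:colours}
\textsc{Maximum Coloured Path} can be solved deterministically in time $2^{\poly(k)}\cdot n^{\Oh(1)}$.
\end{theorem}

\paragraph{From colours to matroids.}
The question is posed in \cite{FGKS23} in a wider setting. A \emph{framework} is a graph $G$ together with a matroid $M$ on $V(G)$, and one seeks a path whose vertex set has rank at least $k$. Colours are the special case in which every vertex is represented by a unit vector. One may also replace the path by an \emph{$(S,T)$-linkage of order $p$}, that is, by $p$ vertex-disjoint paths, each starting in $S$ and ending in $T$. Theorem~\ref{thm:colours} is a special case of our main result. Throughout, $n$ denotes the size of the input.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that takes a framework $(G,M)$, where $M$ is given by a matrix over a finite field or over $\mathbb{Q}$, together with sets $S,T\subseteq V(G)$, positive integers $p$ and $k$, and integer vertex weights in binary. In time $2^{\poly(k+p)}\cdot n^{\Oh(1)}$ it finds an $(S,T)$-linkage $L$ of order $p$ and an independent set $I\subseteq V(L)$ of $M$ of size $k$ such that the weight of $I$ is maximum, or it reports that no such pair exists.
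\end{theorem}

The corresponding statement for cycles follows by guessing one edge of the cycle. The one for matroids on the edges follows by subdividing.

For matroids over a field of order $q$, the randomised algorithm of \cite{FGKSS23} has parameter dependence $2^{p+\Oh(k^2\log(q+k))}$. Eiben, Koana, and Wahlstr\"om \cite{EKW24} improved this to $2^k$ in characteristic two. Over $\mathbb{Q}$, the only fixed-parameter algorithm we know of is the planar one of \cite{FGKS23}. In that case Theorem~\ref{thm:main} is new even if randomisation is allowed.

\paragraph{Spanning linkages and rerouting.}
Our starting point is the work of Thilikos and Wiederrecht \cite{TW26} on \textsc{Spanning Disjoint Paths}, where a linkage has to cover a set of red vertices. Their rerouting arguments exploit two freedoms. The segments that carry red vertices may be traversed in any order, and they may be handed from one path to another. A small mesh attached to these segments is therefore enough to assemble them into a different solution. In this way they reduce to an instance with few red vertices, which can be treated as terminals.

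We follow the same plan, with the elements of the matroid as the red objects. In \cite{TW26} the terminal pairs are prescribed and the number of segments is unbounded, so a structure theorem is needed to locate the mesh. Here any vertex of $S$ may be joined to any vertex of $T$, and only $k$ red objects matter. As a result \emph{every} large mesh will do, flat or not.

\paragraph{Why the annotation is the obstacle.}
If the $k$ red objects are given, the rerouting leads directly to an algorithm. The difficulty is to choose them. Red objects may be spread over the whole mesh. Many of them may also sit in small pieces that can only be entered through a few shared vertices, so that a solution can visit any one piece but only a few at once. For these reasons we leave the graph unchanged and look for \emph{irrelevant annotation}, meaning a red object that can lose its colour without changing the optimum.

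\paragraph{Limits of the result.}
The randomised algorithms remain much faster, and they can also minimise the length of the linkage, which ours does not. Two hypotheses of Theorem~\ref{thm:main} are needed for known reasons. In digraphs it is \textsf{NP}-hard to find an $s$-$t$-path through one given vertex \cite{FHW80}. Moreover, a chain of bundles of parallel paths encodes \textsc{Matroid Parity}, which is intractable for matroids given by an oracle \cite{JK82}.

\paragraph{Related work.}
Kawarabayashi \cite{Kaw08} used walls to find cycles through prescribed vertices. Gahlawat, Rathod, and Zehavi \cite{GRZ25} note that his algorithm runs in time $2^{\poly(k)}\cdot n^2$ with the polynomial Grid Theorem, and they give rerouting arguments for planar graphs. Our Corollary~\ref{cor:oracle} is the analogue of his result for linkages. Bentert, Cavallaro, and Wiederrecht \cite{BCW26} treat unboundedly many prescribed vertices of bounded bidimensionality.

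For colours, deterministic algorithms on classes excluding a topological minor follow by combining perfect hashing with model checking for disjoint-paths logic \cite{GST23,SSSTV24}. Irrelevant annotation was used for \textsc{Cyclability} by Golovach, Kami\'nski, Maniatis, and Thilikos \cite{GKMT17}. We also rely on representative families \cite{Lov77,Mar09,FLPS16}, and our search for a reducible piece is a form of recursive understanding \cite{GKMW11,CCHPP16}.

\subsection{Proof outline and organisation}

Section~\ref{sec:prelim} moves the matroid to a set of red edges and recalls the facts on tangles that we need. The proof then has three parts.

\paragraph{Rerouting.}
In Section~\ref{sec:reroute} we show that the big side of a separation behaves like a clique on the separator, provided that the separator is linked to a large tangle. This yields an algorithm that tests whether a few given edges lie on a common linkage.

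\paragraph{Irrelevant red edges.}
In Section~\ref{sec:irrelevant} we consider a large tangle whose small sides contain few red edges. After setting one small side apart, every other red edge either has two links of its own to the tangle, or lies in a \emph{petal} with a single link, or lies in one of a few exceptional sets. We mark representatives of the first two kinds and use the rerouting to insert them into any solution.

\paragraph{The algorithm.}
In Section~\ref{sec:algorithm} we descend through pieces of the graph with small boundary. We stop at a piece that has few enough red edges for exhaustive search, or at one to which Section~\ref{sec:irrelevant} applies. In both cases some red edge is irrelevant.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basics}

The input graph is simple, while auxiliary graphs may have parallel edges. We identify a linkage with the union of its paths. For an edge set $I$ we write $V(I)$ for the set of its ends. For $A\subseteq V(G)$ we write $\partial A$ for the set of vertices of $A$ with a neighbour outside $A$.

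\paragraph{Truncation.}
We may assume that $M$ has rank at least $k$. The next result lets us assume that it has rank exactly $k$.

\begin{proposition}[Lokshtanov, Misra, Panolan, and Saurabh \cite{LMPS18}]\label{prop:truncate}
Let $M$ be a matroid of rank at least $k$, given by a matrix over a finite field or over $\mathbb{Q}$. In deterministic polynomial time one can assign to its elements vectors in $\mathbb{F}^k$, where $\mathbb{F}$ is a field of rational functions in one variable, such that a set of at most $k$ elements is independent if and only if its vectors are.
\end{proposition}

The entries are polynomials of polynomial encoding length, so linear algebra with these vectors takes polynomial time.

\paragraph{Red edges.}
Add $p$ new vertices adjacent to all of $S$ and $p$ new vertices adjacent to all of $T$. From now on $S$ and $T$ denote these two new sets. Subdivide every edge once. Every edge that is now incident with an original vertex $v$ becomes \emph{red} and inherits the vector and the weight of $v$.

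A linkage contains $v$ exactly if it contains a red edge at $v$, and an independent set contains at most one such edge. So we seek a heaviest set of $k$ red edges that lie on a common linkage and whose vectors form a basis of $\mathbb{F}^k$. We denote weights by $\omega$.

\paragraph{Tasks and sufficient sets.}
A \emph{task} $(G,S,T,D)$ consists of a graph with some red edges, disjoint vertex sets $S$ and $T$ with $|S|=|T|\le p$, and a set $D\subseteq E(G)$. From here on, an $(S,T)$-linkage always has order $|S|$, so every vertex of $S\cup T$ is an end of one of its paths. A \emph{solution} is an $(S,T)$-linkage containing $D$. An edge set is \emph{feasible} if some solution contains it.

A set $R'$ of red edges is \emph{sufficient} for the task if the following holds. Whenever $I$ is a feasible set of red edges and $Y$ is a list of $k-|I|$ vectors that together with $I$ form a basis, there is a feasible set $I'\subseteq R'$ that together with $Y$ forms a basis and satisfies $\omega(I')\geq\omega(I)$.

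\paragraph{Greedy bases.}
For a set $I$ of $j$ red edges, let $\wedge I\in\bigwedge^j\mathbb{F}^k$ be the exterior product of their vectors. Given a family of such sets, scan it by non-increasing weight and keep a set whenever its product is not spanned by the products of the sets kept before. We call the result the \emph{greedy basis} of the family. It has at most $\binom{k}{j}$ members. The following is the usual argument for representative families \cite{Lov77,Mar09,FLPS16}.

\begin{lemma}\label{lem:greedy}
If a member $I$ of the family and a list $Y$ of vectors together form a basis, then so do $I'$ and $Y$ for some member $I'$ of the greedy basis with $\omega(I')\ge\omega(I)$.
\end{lemma}

\begin{proof}
The product $\wedge I$ is a linear combination of products $\wedge I'$ of kept sets that are at least as heavy as $I$. Since $(\wedge I)\wedge(\wedge Y)\ne0$, one of them satisfies $(\wedge I')\wedge(\wedge Y)\neq0$.
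\end{proof}

\subsection{Tools from graph minors}

\paragraph{Separations, tangles, and meshes.}
A \emph{separation} of $G$ is a pair $(A,B)$ with $A\cup B=V(G)$ and no edge between $A\setminus B$ and $B\setminus A$. Its \emph{separator} is $A\cap B$ and its \emph{order} is $|A\cap B|$. A \emph{tangle} of order $\theta$ contains exactly one of $(A,B)$ and $(B,A)$ for every separation of order less than $\theta$, in such a way that $G[A_1]\cup G[A_2]\cup G[A_3]\ne G$ for any three of its members $(A_i,B_i)$.

An \emph{$m$-mesh} is the union of $m$ disjoint paths, the \emph{rows}, and $m$ disjoint paths, the \emph{columns}. Every row meets every column in a path. Each row meets the columns in their order, and each column meets the rows in their order. A tangle \emph{controls} the mesh if, for each of its members $(A,B)$ of order less than $m$, every row that avoids $A\cap B$ lies in $B\setminus A$.

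The next statement is due to Robertson, Seymour, and Thomas \cite{RST94}. The polynomial bound is derived in \cite{KTW20} from the polynomial Grid Theorem \cite{CC16,CT21}. We only use the existence of the mesh and never compute it.

\begin{proposition}[\cite{RST94,KTW20}]\label{prop:mesh}
There is a polynomial $g$ such that, for all $m\geq3$, every tangle of order at least $g(m)$ controls an $m$-mesh.
\end{proposition}

For the rest of the paper we fix
\[
r\coloneqq 2p+4k^2+6k,\qquad m\coloneqq(2r+1)(r+1),\qquad \theta\coloneqq\max\{m,g(m)\}.
\]

\paragraph{Unsplittable sets.}
Let $W\subseteq V(G)$ have size $3\theta$. A separation $(A,B)$ of order less than $\theta$ \emph{splits} $W$ if both $A$ and $B$ contain at least $\theta$ vertices of $W$. In that case
\begin{equation}\label{eq:split}
B\setminus A\neq\emptyset\qquad\text{and}\qquad |(W\setminus B)\cup(A\cap B)|<3\theta,
\end{equation}
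and the same holds with $A$ and $B$ exchanged. If no separation splits $W$, then $W$ is \emph{unsplittable}. One minimum cut computation for each pair of $\theta$-subsets of $W$ finds a splitting separation if there is one. A set that is unsplittable in a subgraph of $G$ is unsplittable in $G$.

\begin{proposition}[Robertson and Seymour \cite{RS95}]\label{prop:treewidth}
In time $2^{\Oh(\theta)}\cdot n^{\Oh(1)}$ one can find either an unsplittable set or a tree-decomposition of width less than $4\theta$.
\end{proposition}

We recall the procedure, to match our constants. It handles a subgraph $H$ with a set $W$ of fewer than $3\theta$ vertices. If $H$ has at most $3\theta$ vertices, it becomes a bag. Otherwise pad $W$ to size $3\theta$ and split it by a separation $(A,B)$ of $H$, stopping if this is impossible. Make $W\cup(A\cap B)$ a bag and recurse on $H[A]$ and $H[B]$ with the sets from \eqref{eq:split}. No vertex is used for padding twice, so there are $\Oh(n)$ calls.

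\paragraph{Closed sets and tight sets.}
Let $W$ be unsplittable. A separation $(A,B)$ is \emph{small} if its order is less than $\theta$ and $|A\cap W|<\theta$. The small separations form a tangle of order $\theta$, since three small sides cannot cover $W$. For $X\subseteq V(G)$, let $\lambda(X)$ be the least order of a small separation $(A,B)$ with $X\subseteq A$, or $\theta$ if there is none. By guessing $A\cap W$, we can compute $\lambda(X)$ with $2^{3\theta}$ minimum cut computations.

\begin{proposition}[Robertson and Seymour {\cite[Section 12]{RS91}}]\label{prop:matroid}
The function $\lambda$ is the rank function of a matroid on $V(G)$.
\end{proposition}

This matroid is unrelated to $M$. We write $\cl(X)\coloneqq\{v:\lambda(X\cup\{v\})=\lambda(X)\}$ for its closure operator, and call $X$ \emph{closed} if $\cl(X)=X$. A set $A$ is \emph{tight} if $|\partial A|\le\lambda(A)\le r$.

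\begin{lemma}\label{lem:tight}
Every closed set $A$ with $\lambda(A)\le r$ is tight. If $A$ is tight, then $(A,(V(G)\setminus A)\cup\partial A)$ is small and $\lambda(A)=\lambda(\partial A)=|\partial A|$.
\end{lemma}

\begin{proof}
Let $A$ be closed, and let $(A',B')$ be a small separation of order $\lambda(A)$ with $A\subseteq A'$. Then $\lambda(A')=\lambda(A)$, so $A'=A$. Hence $\partial A\subseteq A'\cap B'$, and $A$ is tight.

Now let $A$ be tight and put $B\coloneqq(V(G)\setminus A)\cup\partial A$. As $\lambda(A)<\theta$, we have $|A\cap W|<\theta$. Thus $(A,B)$ is small and $\lambda(A)=|\partial A|$. Let $(A',B')$ be a small separation of order $\lambda(\partial A)$ with $\partial A\subseteq A'$. The separator of $(A\cup A',B\cap B')$ is contained in $A'\cap B'$. Moreover, $B\cap B'$ contains more than $\theta$ vertices of $W$, so this separation is small. Hence $\lambda(A)\le\lambda(\partial A)\le|\partial A|$.
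\end{proof}

\section{Rerouting through a mesh}\label{sec:reroute}

In this section we show that everything outside a tight set can be replaced by a clique. Let $A\supseteq S\cup T$. The \emph{torso} $G^A$ is obtained from $G[A]$ by adding a new \emph{virtual} edge between every two vertices of $\partial A$.

Every $(S,T)$-linkage $L$ of $G$ has a \emph{projection} to $G^A$, obtained by replacing each excursion of $L$ outside $A$ by a virtual edge. The projection keeps all edges of $L$ in $G[A]$. The ends of its virtual edges correspond bijectively to the edges of $L$ with exactly one end in $A$. We prove a converse.

\begin{theorem}\label{thm:reroute}
Let $W$ be unsplittable in $G$, let $A\supseteq S\cup T$ be tight, and let $L$ be an $(S,T)$-linkage of $G^A$. Then $G$ has an $(S,T)$-linkage $L'$ that contains every non-virtual edge of $L$. If $L$ uses a virtual edge, then $L'$ can be chosen with $\lambda(V(L'))>r$.
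\end{theorem}

The proof has two steps. We first link $Z\coloneqq\partial A$ to an untouched part of a mesh, and then reconnect the segments of $L$ inside that part.

\subsection{Rooting a mesh}

By Proposition~\ref{prop:mesh}, the tangle of small separations controls an $m$-mesh. We call its first $2r$ rows the \emph{upper rows}. Divide the columns into $2r+1$ groups of $r+1$ consecutive columns. Each group, together with rows $2r+1,\dots,4r+1$, spans a submesh, which we call a \emph{block}. The blocks are connected, pairwise disjoint, and disjoint from the upper rows.

The part of a column that precedes its block is its \emph{stem}, and the last vertex of the stem is its \emph{tip}. Every stem meets every upper row and avoids all blocks.

The following lemma is a variant of the rooted grid theorem of Marx, Seymour, and Wollan \cite{MSW17}. We include a proof because we need polynomial bounds.

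\begin{lemma}\label{lem:root}
There is a block $Q$ disjoint from $Z$ such that $G-Q$ contains $|Z|$ disjoint paths from $Z$ to the tips of $Q$.
\end{lemma}

\begin{proof}
Let $\mathcal{Q}$ be the set of blocks disjoint from $Z$, so $|\mathcal{Q}|\geq r+1$. For $\mathcal{J}\subseteq\mathcal{Q}$, let $G_\mathcal{J}$ be obtained from $G$ by deleting the blocks in $\mathcal{J}$. A \emph{$\mathcal{J}$-cut} is a separation $(U,U')$ of $G_\mathcal{J}$ of order less than $|Z|$ such that $Z\subseteq U$ and some upper row lies in $U'\setminus U$. In a $\mathcal{J}$-cut, every stem that avoids the separator lies in $U'\setminus U$, and hence so does every upper row that avoids the separator.

There is no $\emptyset$-cut. Indeed, such a separation would be small, because the tangle controls the mesh, whereas $\lambda(Z)=|Z|$ by Lemma~\ref{lem:tight}.

Suppose the lemma fails, and let $Q\in\mathcal{Q}$. By Menger's Theorem, $G-Q$ has a separation $(U,U')$ of order less than $|Z|$ with $Z\subseteq U$ and all tips of $Q$ in $U'$. Some stem of $Q$ and some upper row avoid the separator, so this is a $\{Q\}$-cut. By restriction, there is a $\mathcal{J}$-cut for every non-empty $\mathcal{J}$. Let $\rho(\mathcal{J})\in\{0,\dots,r-1\}$ be the least order of one. Removing a block from $\mathcal{J}$ cannot decrease $\rho$.

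Start with $\mathcal{J}=\mathcal{Q}$, and remove a block from $\mathcal{J}$ as long as doing so increases $\rho$. This happens at most $r-1$ times. We end with $|\mathcal{J}|\geq2$ and
\[
\rho(\mathcal{J}\setminus\{Q\})=\rho(\mathcal{J})\qquad\text{for all }Q\in\mathcal{J}.
\]

For $Q\in\mathcal{J}$, take a minimum $(\mathcal{J}\setminus\{Q\})$-cut and let $(U_Q,U'_Q)$ be its restriction to $G_\mathcal{J}$. The restriction is a $\mathcal{J}$-cut, so it cannot have smaller order. Hence the separator avoids $Q$. It also avoids some stem of $Q$, so $Q$ lies strictly on the same side as that stem. Therefore no vertex of $U_Q\setminus U_Q'$ has a neighbour in $Q$.

Next, if $(U_1,U_1')$ and $(U_2,U_2')$ are minimum $\mathcal{J}$-cuts, then so is $(U_1\cap U_2,U_1'\cup U_2')$. To see this, note that one of the $2r$ upper rows avoids both separators. So $(U_1\cup U_2,U_1'\cap U_2')$ has order at least $\rho(\mathcal{J})$, while the orders of the two new separations sum to $2\rho(\mathcal{J})$.

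It follows that $(U,U')\coloneqq(\bigcap_Q U_Q,\bigcup_Q U'_Q)$ is a $\mathcal{J}$-cut. No vertex of $U\setminus U'$ has a neighbour in a block of $\mathcal{J}$. Adding these blocks to $U'$ gives an $\emptyset$-cut, a contradiction.
\end{proof}

\subsection{Reconnecting the segments}

\begin{proof}[Proof of Theorem~\ref{thm:reroute}]
We may assume that $L$ uses a virtual edge. Two consecutive virtual edges can be replaced by one, so we may also assume that the virtual edges of $L$ form a matching. Let $Z'\subseteq Z$ be the set of their ends.

Take the block $Q$ and the paths from Lemma~\ref{lem:root}, and extend each path from its tip along its column through $Q$. Some stem of $Q$ and some upper row avoid $Z$. That row lies outside $A$, and hence so does $Q$. Every vertex of $Z$ starts one of our disjoint paths. So each path meets $Z$, and therefore $A$, only in its first vertex. Discard the paths that start in $Z\setminus Z'$ and call the others \emph{active}. They are linearly ordered by their columns.

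Deleting the virtual edges breaks $L$ into paths, which we call \emph{segments}. Apart from complete $S$-$T$-paths, there are three kinds:
\begin{itemize}
\item an \emph{$S$-segment} joins a vertex of $S$ to the start of an active path,
\item a \emph{$T$-segment} joins a vertex of $T$ to the start of an active path, and
\item a \emph{floating segment} joins the starts of two active paths.
\end{itemize}
The numbers of $S$-segments and $T$-segments are equal and positive.

In step $i=1,\dots,|Z'|/2$ we choose two consecutive active paths that belong to different segments. We stop both at row $3r+i$ and join them along that row. This merges their segments, and the two paths cease to be active. The connection meets no other path, because no active path lies between the two and the paths stopped earlier do not reach this row.

As long as there is a floating segment, its two active paths form a proper subset of all active paths. So some consecutive pair contains exactly one of the two, and we join that pair. This removes one floating segment and preserves the numbers of $S$-segments and $T$-segments. Once no floating segment is left, some consecutive pair belongs to an $S$-segment and a $T$-segment. We join such pairs until no active path remains.

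The result is an $(S,T)$-linkage $L'$ containing all segments. It meets rows $2r+1,\dots,3r+1$. If $(A',B')$ is a small separation of order at most $r$, then one of these $r+1$ rows avoids its separator and thus lies outside $A'$. Hence $\lambda(V(L'))>r$.
\end{proof}

\begin{corollary}\label{cor:oracle}
Given a task $(G,S,T,D)$ with $|D|\leq 2k$, one can find a solution, or decide that there is none, in deterministic time $2^{\poly(k+p)}\cdot n^{\Oh(1)}$.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:treewidth}. If it returns an unsplittable set $W$, let $A\coloneqq\cl(S\cup T\cup V(D))$. This set is tight, since $\lambda(A)\le 2p+4k\le r$. By projection and Theorem~\ref{thm:reroute}, the task has a solution if and only if $(G^A,S,T,D)$ has one. As $W\not\subseteq A$, the torso has fewer vertices than $G$, and we repeat with it.

Eventually we obtain a tree-decomposition of width less than $4\theta$, and standard dynamic programming decides the task. A state records the degrees of the vertices of a bag in a partial solution, which open ends are joined to each other, and which lead to $S$ or to $T$. There are $2^{\Oh(\theta\log\theta)}$ states per bag. To find a solution, delete edges outside $D$ from $G$ one at a time as long as the answer stays positive.
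\end{proof}

\section{Irrelevant red edges}\label{sec:irrelevant}

We now use Theorem~\ref{thm:reroute} to exchange the red edges of a solution for marked ones. For an integer $f\geq1$, put
\[
s(f)\coloneqq r+rk2^k(f+1).
\]

\begin{theorem}\label{thm:mark}
There is a deterministic algorithm that takes a task $(G,S,T,D)$ with $|D|\le k$, an unsplittable set $W$ of $G$, and an integer $f\ge1$. In time $(f+1)^{\Oh(k)}\cdot 2^{\poly(k+p)}\cdot n^{\Oh(1)}$ it finds one of the following:
\begin{enumerate}[i)]
\item a tight set $A$ such that $G[A]$ has more than $f$ red edges, or
\item a sufficient set of at most $f\cdot(s(f)+1)^k$ red edges.
\end{enumerate}
\end{theorem}

We first describe the closed sets just above a given one. Then we give the marking procedure, and finally we prove that the marked set is sufficient.

\subsection{Petals}

Let $A_0\supseteq S\cup T$ be closed with $a\coloneqq\lambda(A_0)\le r-2$. An \emph{extension} of $A_0$ is a set $F=\cl(A_0\cup\{v\})$ with $v\notin A_0$. Every extension is tight and has $\lambda(F)=a+1$. By Proposition~\ref{prop:matroid},
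\begin{equation}\label{eq:flats}
\text{every closed set }C\supseteq A_0\text{ satisfies }F\subseteq C\text{ or }F\cap C=A_0.
\end{equation}
In particular, distinct extensions meet exactly in $A_0$.

An edge \emph{belongs} to $F$ if it lies in $G[F]$ but not in $G[A_0]$. An edge $uv$ is \emph{loose} if $\lambda(A_0\cup\{u,v\})=a+2$. Every edge lies in $G[A_0]$, or belongs to exactly one extension, or is loose.

An extension $F$ is a \emph{petal} if $\partial A_0\subseteq\partial F$. In that case $\partial F=\partial A_0\cup\{c_F\}$ for one vertex $c_F\in F\setminus A_0$. For $z\in\partial A_0$, a \emph{$z$-route} of the petal $F$ is a path from $z$ to $c_F$ whose vertices other than $z$ lie in $F\setminus A_0$.

\begin{lemma}\label{lem:petals}
At most $a$ extensions are not petals. If $F$ is a petal, then $G[F\setminus A_0]$ is connected.
\end{lemma}

\begin{proof}
Each $z\in\partial A_0$ has a neighbour $v\notin A_0$. If $z\notin\partial F$, then $v\in F$, and this determines $F$. This proves the first statement.

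Suppose $G[F\setminus A_0]$ has a component $K$ that avoids $c_F$. All neighbours of $K$ lie in $A_0$, so $\partial(A_0\cup V(K))\subseteq\partial A_0$. As $|F\cap W|<\theta$, we get $\lambda(A_0\cup V(K))\le a$. This contradicts the assumption that $A_0$ is closed.
\end{proof}

A linkage may pass through a petal several times and need not visit $c_F$. The next lemma describes all such passages by routes.

\begin{lemma}\label{lem:routes}
Let $L$ be an $(S,T)$-linkage and $F$ a petal. The edges of $L$ that belong to $F$ can be covered by routes of $F$ whose first edges are pairwise distinct edges of $L$.
\end{lemma}

\begin{proof}
Let $P$ be a component of $L[F\setminus A_0]$. Since $P$ contains no vertex of $S\cup T$, exactly two edges of $L$ leave it. Each of them ends in $\partial A_0$ or leaves $F$ at $c_F$.

If both leave $F$, then $P$ is the single vertex $c_F$ and there is nothing to cover. If exactly one leaves $F$, then the other one together with $P$ is a route.

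Otherwise the two edges end in vertices $z,z'\in\partial A_0$. By Lemma~\ref{lem:petals}, $G[F\setminus A_0]$ contains a path $P'$ from $c_F$ to $P$ that meets $P$ only in its last vertex $u$. Follow $L$ from $z$ to $u$ and continue along $P'$ to $c_F$, and do the same from $z'$. These two routes cover $P$ and the two edges.
\end{proof}

\subsection{The marking procedure}

Put $X_0\coloneqq S\cup T\cup V(D)$. All closed sets computed below have $\lambda\le r$ and are therefore tight. Whenever one of them spans more than $f$ red edges, the procedure stops with outcome i).

\begin{description}
\item[Step 1: Layers.] Set $X\coloneqq X_0$ and build sets $E_1,\dots,E_{2k+1}$ of red edges, the \emph{layers}, one after another. To build $E_i$, scan the red edges by non-increasing weight. Add an edge $uv$ to $E_i$, and its ends to $X$, if its vector is not spanned by the vectors of $E_i$ and $\lambda(X\cup\{u,v\})=\lambda(X)+2$.

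After the last layer let $A_0\coloneqq\cl(X)$. Since $|E_i|\le k$, we have
\[
a=\lambda(A_0)\le 2p+2k+2k(2k+1)=r-2k.
\]

\item[Step 2: Routes.] Compute all extensions of $A_0$. For $z\in\partial A_0$ and $1\le j\le k$, let $\mathcal{I}(z,j)$ be the family of all sets of $j$ red edges that lie on a common $z$-route of some petal. Each petal has at most $f$ red edges. So we can compute these families by testing all candidate sets with Corollary~\ref{cor:oracle}.

\item[Step 3: Selection.] For each pair $(z,j)$ perform $f+1$ \emph{rounds}. In a round, consider the members of $\mathcal{I}(z,j)$ whose petal was not selected in an earlier round for $(z,j)$. Compute their greedy basis and \emph{select} the petals of its members. In addition, select every extension that is not a petal. By Lemma~\ref{lem:petals}, at most $s(f)$ extensions are selected.

\item[Step 4: Marking.] For every collection of at most $k$ selected extensions, including the empty one, compute the closure $C$ of their union with $A_0$. Mark all red edges of $G[C]$. Return the set $R'$ of marked edges.
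\end{description}

We have $|R'|\le f\cdot(s(f)+1)^k$, and the running time is as claimed. Note that $R'$ contains the layers and all red edges of the selected extensions.

\subsection{Exchanging the red edges of a solution}

\begin{proof}[Proof of Theorem~\ref{thm:mark}]
It remains to show that $R'$ is sufficient. Let $L$ be a solution, and let $I$ be a set of red edges of $L$ that together with a list $Y$ forms a basis. We change $I$ by a sequence of replacements. A replacement is \emph{valid} if the new set still forms a basis with $Y$ and is at least as heavy as the old one.

Let $A_1$ be the closure of the union of $A_0$ and those selected extensions to which an edge of $I$ belongs. Partition $I$ into three sets:
\begin{itemize}
\item $I_1$ consists of the edges of $I$ in $G[A_1]$,
\item $I_2$ consists of the remaining edges that belong to an extension, and
\item $I_3$ consists of the remaining loose edges.
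\end{itemize}
By Step 4 we have $I_1\subseteq R'$. If an edge of $I_2$ belongs to $F$, then $F$ is an unselected petal, and $F\cap A_1=A_0$ by \eqref{eq:flats}. We replace $I_2$ first and $I_3$ afterwards.

\begin{claim}\label{claim:petals}
There is a valid replacement of $I_2$ by a set $I_2'\subseteq R'$, and a solution $L'$ containing $I_1\cup I_2'$. If $I_3\ne\emptyset$, then $\lambda(V(L'))>r$.
\end{claim}

\begin{proof}[Proof of claim]
By Lemma~\ref{lem:routes}, we can partition $I_2$ into non-empty sets $I^1,\dots,I^h$ such that $I^i$ lies on a $z_i$-route of an unselected petal, and the first edges of these routes are distinct edges of $L$. Each first edge leaves $A_1$ at $z_i$. So these edges correspond to distinct ends of virtual edges in the projection $L_1$ of $L$ to $G^{A_1}$.

For $i=1,\dots,h$ we replace $I^i$ by a set that lies on a $z_i$-route $P_i$ of a selected petal $F_i$. Suppose that $F_1,\dots,F_{i-1}$ have been chosen, and let
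\[
C_i\coloneqq\cl(A_1\cup F_1\cup\dots\cup F_{i-1}).
\]
This is the closure of $A_0$ and at most $|I_1|+i-1\le k$ selected extensions. It was therefore inspected in Step 4, and it spans at most $f$ red edges.

Now consider the $f+1$ rounds for the pair $(z_i,|I^i|)$. They select disjoint sets of petals, and a red edge belongs to each of these petals. Hence there is a round none of whose petals is contained in $C_i$. The set $I^i$ took part in that round, because its petal was never selected. By Lemma~\ref{lem:greedy}, some member of the greedy basis of that round is a valid replacement for $I^i$. Let $F_i$ be its petal and let $P_i$ be a $z_i$-route containing it. Let $I_2'$ be the union of the $h$ new sets.

Since $F_i\not\subseteq C_i$, \eqref{eq:flats} shows that the sets $F_i\setminus A_0$ are pairwise disjoint and avoid $A_1$. Moreover, each $F_i$ raises $\lambda$ by exactly one. So $A_2\coloneqq A_1\cup F_1\cup\dots\cup F_h$ satisfies
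\[
\lambda(A_2)=\lambda(A_1)+h\le a+k\le r
\qquad\text{and}\qquad
\partial A_2\subseteq\partial A_1\cup\{c_{F_1},\dots,c_{F_h}\}.
\]
Thus $A_2$ is tight, and the inclusion is an equality by Lemma~\ref{lem:tight}.

For each $i$, add $P_i$ to $L_1$ and move the corresponding end of a virtual edge from $z_i$ to $c_{F_i}$. This gives an $(S,T)$-linkage of $G^{A_2}$ that contains $D\cup I_1\cup I_2'$. If $I_3\neq\emptyset$, then $L$ has a vertex outside $A_1$, so this linkage uses a virtual edge. Theorem~\ref{thm:reroute} now provides $L'$.
\end{proof}

If $I_3=\emptyset$ we are done, so assume otherwise.

\begin{claim}\label{claim:layer}
There is a layer $E_i$ such that $I_1\cup I_2'\cup E_i$ is feasible.
\end{claim}

\begin{proof}[Proof of claim]
Let $X'\coloneqq X_0\cup V(I_1\cup I_2')$, so that $\lambda(X')\le\lambda(X_0)+2k$. Put
\[
\delta_i\coloneqq\lambda(X'\cup V(E_i))-\lambda(X')\le 2|E_i|.
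\]
Submodularity and Step 1 give
\[
\lambda(X')+\sum_i\delta_i\;\ge\;\lambda\Bigl(X_0\cup\bigcup_iV(E_i)\Bigr)\;=\;\lambda(X_0)+\sum_i2|E_i|.
\]
Hence $\sum_i(2|E_i|-\delta_i)\le2k$. As there are $2k+1$ layers, one of them has $\delta_i=2|E_i|$.

Let $A_3\coloneqq\cl(X')$ and $A_4\coloneqq A_3\cup V(E_i)$. Then $E_i$ is a matching that avoids $A_3$, and
\[
\lambda(A_4)=|\partial A_3|+2|E_i|\le 2p+6k\le r.
\]
So $A_4$ is tight, with $\partial A_4=\partial A_3\cup V(E_i)$.

Since $\lambda(V(L'))>r$, the projection of $L'$ to $G^{A_3}$ uses a virtual edge. Replace this edge by a path of $G^{A_4}$ that alternates between virtual edges and all the edges of $E_i$. Then apply Theorem~\ref{thm:reroute}.
\end{proof}

Finally, let $uv\in I_3$, and consider the moment at which $uv$ was scanned for the layer $E_i$. At that moment $X\subseteq A_0$. As $uv$ is loose, submodularity gives $\lambda(X\cup\{u,v\})=\lambda(X)+2$. The edge was nevertheless not added, for it does not lie in $G[A_0]$. So its vector is spanned by edges of $E_i$ that are at least as heavy. By basis exchange, one of these edges is a valid replacement for $uv$.

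Replacing the edges of $I_3$ one after another in this way, we obtain a subset of $I_1\cup I_2'\cup E_i\subseteq R'$. It is feasible by Claim~\ref{claim:layer}.
\end{proof}

\section{The Rank Linkage Algorithm}\label{sec:algorithm}

We return to the graph $G$ and the sets $S,T$ constructed in Section~\ref{sec:prelim}. The algorithm changes only the set of red edges. To \emph{uncolour} an edge is to remove it from that set.

\subsection{Pieces and patterns}

A \emph{piece} is a pair $(H,W)$, where $H$ is a subgraph of $G$ and $W\subseteq V(H)$ is a set of at most $3\theta$ vertices that contains every vertex of $H$ incident with an edge outside $H$.

A \emph{pattern} for the piece is a pair $(K,D)$, where $K$ is a simple graph on $W\cup S\cup T$ and $D$ is a set of at most $k$ edges of $K$. The edges of $K$ are new and not red. The \emph{task of the pattern} is $(H\cup K,S,T,D)$. With $N\coloneqq3\theta+2p$, there are at most $\Pi\coloneqq 3^{N^2}$ patterns.

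\begin{lemma}\label{lem:glue}
Let $R'$ be a set of red edges of $H$ that is sufficient for the task of every pattern. Then uncolouring the other red edges of $H$ changes neither the existence nor the maximum weight of a basis of red edges on an $(S,T)$-linkage of $G$.
\end{lemma}

\begin{proof}
Let $I$ be such a basis on a linkage $L$. Cut the part of $L$ that uses no edge of $H$ at the vertices of $W\cup S\cup T$. This gives paths with both ends in $W\cup S\cup T$ and no inner vertex in $H$. Let $K$ have one edge for each of these paths, and let $D$ consist of the edges whose paths contain an edge of $I$.

The set $I\cap E(H)$ is feasible for the task of $(K,D)$. Apply sufficiency, with $Y$ the vectors of $I\setminus E(H)$. We obtain a set $I'\subseteq R'$ and a solution containing it. Replacing the edges of $K$ in this solution by their paths gives an $(S,T)$-linkage of $G$. It contains the basis $I'\cup(I\setminus E(H))$, which is at least as heavy as $I$.
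\end{proof}

\subsection{Finding an irrelevant red edge}

We use the two thresholds
\[
f\coloneqq\Pi\cdot k2^k\qquad\text{and}\qquad f^\star\coloneqq\Pi\cdot f\cdot(s(f)+1)^k.
\]
Both are in $2^{\poly(k+p)}$, and $f^\star\ge2f\geq N^2$.

\paragraph{The Rank Linkage Algorithm.}
In Steps 2 to 4 the current piece always has more than $f$ red edges.

\begin{description}
\item[Step 1.] If $G$ has at most $f$ red edges, test every basis of red edges with Corollary~\ref{cor:oracle}. \textbf{Return} a heaviest feasible one with its linkage, or report that there is none. Otherwise go to Step 2 with the piece $(G,\emptyset)$.

\item[Step 2.] If $H$ has more than $f^\star$ red edges, go to Step 3. Otherwise, for every pattern and every $j\le k$, list the feasible sets of $j$ red edges using Corollary~\ref{cor:oracle}, and compute their greedy basis. Uncolour every red edge of $H$ that occurs in none of these greedy bases, and go to Step 1.

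\item[Step 3.] Add vertices of $H$ to $W$ until $|W|=3\theta$. If $W$ is unsplittable in $H$, go to Step 4. Otherwise let $(A,B)$ be a separation of $H$ that splits $W$, named so that $H[A]$ contains at least half of the red edges of $H$. Go to Step 2 with the piece
\[
\bigl(H[A],\;(W\setminus B)\cup(A\cap B)\bigr).
\]

\item[Step 4.] Apply Theorem~\ref{thm:mark}, with $W$ and $f$, to the task of every pattern. If some call returns a tight set $A$, go to Step 2 with the piece
\[
\bigl(H[A\cap V(H)],\;(A\cap W)\cup(\partial A\cap V(H))\bigr),
\]
where $\partial A$ is taken in the graph of that task. Otherwise uncolour every red edge of $H$ that lies in none of the sufficient sets returned, and go to Step 1.
\end{description}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We first check the two steps that uncolour edges. In Step 2 the edges kept are sufficient for every pattern by Lemma~\ref{lem:greedy}. Their number is at most $\Pi\sum_jj\binom kj\le f$, which is less than the number of red edges of $H$.

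In Step 4 the set $W$ is unsplittable in every graph $H\cup K$, so Theorem~\ref{thm:mark} applies. The union of the returned sets is sufficient for every pattern. Its size is at most $f^\star$, which is again less than the number of red edges of $H$. In both steps at least one edge is uncoloured, and by Lemma~\ref{lem:glue} the optimum is preserved.

Next we check the two steps that change the piece. In Step 3 the simple graph $H$ has more than $N^2$ edges, so it has enough vertices to pad $W$. By \eqref{eq:split}, the new pair is a piece with fewer vertices. It has more than $f^\star/2\geq f$ red edges.

In Step 4, consider a vertex of the new subgraph that is incident with an edge outside it. If that edge is not in $H$, the vertex lies in $W$. Otherwise it lies in $\partial A$. Since $|A\cap W|<\theta$ and $|\partial A|\le r<\theta$, the new pair is a piece. It has more than $f$ red edges by Theorem~\ref{thm:mark}. It has fewer vertices than $H$ because $W\not\subseteq A$.

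Thus the piece changes at most $|V(G)|$ times before an edge is uncoloured, and Step 1 is entered at most $|E(G)|+1$ times. Each step takes time
\[
\Pi\cdot(f^\star)^{\Oh(k)}\cdot2^{\poly(k+p)}\cdot n^{\Oh(1)}=2^{\poly(k+p)}\cdot n^{\Oh(1)},
\]
and all subroutines are deterministic.
\end{proof}

\section{Conclusion}

We have shown that paths, cycles, and $(S,T)$-linkages of large rank can be found deterministically in fixed-parameter time on all graphs. For these problems, the answer to question \eqref{question} is that randomness is not needed for fixed-parameter tractability. Three problems remain.

The first is the running time. The polynomial in our exponent is large, since it inherits the bound of Proposition~\ref{prop:mesh} and is increased further by exhaustive search. We do not know whether \textsc{Maximum Coloured Path} has a deterministic algorithm running in time $2^{\Oh(k)}\cdot n^{\Oh(1)}$. Nor do we know whether the dependence on $p$ can be made polynomial, as it is in \cite{EKW24}.

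The second is length. Theorem~\ref{thm:reroute} may make a solution much longer, so our method says nothing about \emph{shortest} paths with $k$ colours.

The third concerns prescribed terminal pairs, as in \cite{TW26}. The last phase of the proof of Theorem~\ref{thm:reroute} joins an $S$-segment to whichever $T$-segment lies next to it. With prescribed pairs, a planar mesh may make the required connections impossible. It would be interesting to know whether combing linkages through a flat wall can replace this step.

\end{document}
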